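# Device-independent quantum secret sharing at the detection efficiency limit with single photon sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Device-independent (DI) quantum secret sharing (QSS) needs no trust in the quantum devices, but it is very sensitive to photon loss inside the users' stations. The memory-assisted protocol of Zhang *et al.* requires a local efficiency of 93.41%, honest users and collective attacks. The best threshold we know for two-party DI key distribution with photonic qubits is 68.5%. We derive an analytic entropy bound for randomly postselected data and use it to build a heralded DI QSS protocol for any number of players. The protocol is secure against dishonest players and against general attacks with device memory. With $M$ photons per station and link, its rate is positive at every local efficiency above $1/(1+2^{-1/M})$. For one photon this threshold is exactly $2/3$, which is optimal for two measurement settings. For two photons it is 58.6%. For large $M$ it tends to $1/2$, which is optimal for a single key setting. The same thresholds hold for two-party DI key distribution. The rate is linear in the transmittance from a user to the central station, whereas that of Zhang *et al.* is cubic.

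---

Quantum secret sharing (QSS) lets a dealer distribute a secret so that only authorized groups of players can recover it [1]. Its security usually rests on a model of the apparatus, and deviations from that model can be exploited. Device-independent (DI) cryptography replaces the model by a Bell test [2]. DI QSS was introduced in Ref. [3] and adapted to lossy photonic Greenberger-Horne-Zeilinger (GHZ) states in Ref. [4].

Zhang *et al.* [5] recently combined single photon sources (SPSs), quantum memories (QMs) and a heralding GHZ measurement, so that fiber loss no longer degrades the shared state. Three limitations remain. The local efficiency $\eta$, which includes coupling and detection after the herald, must exceed 93.41%. The analysis assumes honest users and collective attacks. For a fixed storage time, the rate falls as $\eta_t^3$, where $\eta_t$ is the transmittance from a user to the central station. Yang *et al.* [6] have since reported a threshold of 89.1% for the basic GHZ protocol with advantage distillation.

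Lower thresholds are known for DI quantum key distribution (QKD). They carry over to QSS, because the dealer can encrypt classical shares [7] with pairwise keys. Xu *et al.* [8] introduced random postselection and found numerically a threshold of 68.5% against collective attacks. Device memory invalidates that analysis [9], but Sandfuchs and Renner [10] recovered 68.5% against general attacks by adding a sampling step. This is the benchmark to beat. It still lies above Eberhard's limit of $2/3$ for a Bell violation with two settings [11].

In this work we close that gap and then go below $2/3$. We use the postselection of Ref. [8], the sampling theorem of Ref. [10], and Hardy-type correlations, which are known to stay nonlocal down to $\eta=2/3$ [12]. The first new ingredient is an analytic bound showing that postselection with probability $p$ leaves secret entropy of order $p$, while the errors can be made of order $p^2$. The second is a multiphoton encoding in which loss never spoils the zero probability behind this separation.

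The users are the dealer Alice and $n$ players. Alice runs one link with each player and uses a separate device for each link. We describe the link with the player Bob. Its parameters are an integer $M\ge1$, a block length $\ell$, and numbers $\tau>0$ and $p,T,\gamma\in(0,1)$. The protocol has six steps.

**Step 1.** Alice and Bob each send a photon from an SPS onto a beam splitter of transmittance $T$. The transmitted modes interfere at a central station, which announces when exactly one of its two detectors clicks [13].

**Step 2.** Each user converts the retained mode into a polarization qubit and encodes it as $|\bar0\rangle=|H\rangle^{\otimes M}$, $|\bar1\rangle=|V\rangle^{\otimes M}$. The QMs herald the presence of the photons. When all heralds succeed, a *round* begins. Up to an admixture of weight at most $T$, the users then share

$$|\psi\rangle=\frac{|\bar0\bar0\rangle-t|\bar0\bar1\rangle-t|\bar1\bar0\rangle}{\sqrt{1+2t^2}},\qquad t=\tau^M. \tag{1}$$

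Appendix I shows that the probability of a round per pulse is

$$P_h\ge 2e^{-2}\,4^{1-M}\,T(1-T)\,\eta_t. \tag{2}$$

**Step 3.** Alice and Bob independently choose settings $x,y\in\{0,1\}$, each equal to 1 with probability $\gamma$. They obtain outputs $a,b\in\{0,1\}$. Each photon is measured separately and is detected with probability $\eta$.

- In setting 0, the output is 1 if *at least one* photon is detected in $|V\rangle$.
- In setting 1, the output is 1 if *all* $M$ photons are detected in $|v\rangle=(\tau|H\rangle+|V\rangle)/\sqrt{1+\tau^2}$.

In every other case the output is 0, so no round is discarded because of loss.

**Step 4.** After $k\ell$ rounds, Alice picks one round uniformly from each consecutive block of $\ell$ rounds and announces her choices. All other rounds are erased. The users announce the settings of the $k$ sampled rounds.

*Security test rounds:* These are the rounds with $(x,y)\neq(0,0)$, together with those $(0,0)$ rounds that Alice marks, each with probability $\gamma$. Their outputs are announced and used to estimate

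$$S=E_{11}+E_{10}+E_{01}-E_{00},\qquad q=P(11|00). \tag{3}$$

Here $P(ab|xy)$ is the output distribution and $E_{xy}=\sum_{a,b}(-1)^{a+b}P(ab|xy)$. The users abort if the estimate of $p(S-2)-q$ is too low (Appendix II B).

*Key generation rounds:* In the remaining rounds each user announces a flag, $\phi_A$ or $\phi_B$. After output 1 the flag is always "keep". After output 0 it is "keep" with probability $p$. If both users keep, Alice's raw bit is $K=a$ and Bob's is $1-b$. Otherwise, and in test rounds, both raw bits are set to 0.

**Step 5.** Alice and Bob perform error correction, verification and privacy amplification, and obtain a link key.

**Step 6.** If no link has aborted, Alice splits her secret with a perfect classical sharing scheme [7]. She publishes each share encrypted with the corresponding link key as a one-time pad. For two players who must cooperate, she can instead take $k_A=k_B\oplus k_C$ as the shared secret.

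We now turn to security. We assume finite-dimensional quantum theory, trusted local randomness and classical processing, and authenticated public channels. Information about an honest user's settings and outputs leaves a measuring device only through the messages above. In particular, none reaches the sources, the QMs or Alice's other devices, and the devices are not reused in later runs. The eavesdropper Eve may build all quantum devices, run the central station, and collude with any unauthorized set of players. Logarithms are binary and $h$ is the binary entropy.

**Theorem 1.** *For any state $\rho_{ABE}$, any binary measurements and any $0<p\le1$, a key generation round satisfies*

$$H(K|\phi_A\phi_BE)\ \ge\ \frac{p(S-2)-q}{2\ln2}. \tag{4}$$

The proof is in Appendix II A. The Bell violation certifies a correlation along the axis perpendicular to both measurement directions. Postselection acts as a local filter and multiplies this correlation by exactly $p$.

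In a key round, the probabilities of keeping a correct and an erroneous bit are

$$w_c=p\,[P(01|00)+P(10|00)],\qquad w_e=p^2P(00|00)+q.$$

Subtracting the cost of error correction from Eq. (4) gives

$$r=\frac{p(S-2)-q}{2\ln2}-(w_c+w_e)\,h\!\left(\frac{w_e}{w_c+w_e}\right). \tag{5}$$

**Theorem 2.** *Suppose the honest devices give $r>0$. Against collective attacks, every asymptotic rate below $r$ secret bits per round is achievable with $\ell=1$. Against general attacks with device memory, the rate $r^2/40$ is achievable with $\ell=\lceil18/r\rceil$. In both cases the secret is hidden from Eve together with any unauthorized set of players.*

The proof is in Appendices II B and II C. If $q=0$, the first term of Eq. (5) is linear in $p$ and the second is $O(p^2\log(1/p))$. Any violation $S>2$, however weak, then gives a key for small $p$.

The state (1) has no $|\bar1\bar1\rangle$ component, and loss cannot create a click. Hence $q=0$ at every efficiency. With $\Gamma=(1+\tau^2)^M$, Appendix III A gives

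$$\Delta:=S-2=\frac{4\eta^Mt^4}{\Gamma(1+2t^2)}\left[\frac{\eta^M}{\Gamma}-2(1-\eta)^M\right]. \tag{6}$$

This leads to our main result.

**Theorem 3.** *Let $n,M\ge1$ and*

$$\eta>\eta^*_M:=\frac{1}{1+2^{-1/M}}. \tag{7}$$

*Choose $\tau>0$ with $2^{1/M}(1-\eta)(1+\tau^2)<\eta$, so that $\Delta>0$. Choose $p$ with $p\,[3+2\ln(1/p)]\le\Delta/4$, and $T\le p^2$. Then*

$$r\ge\frac{p\Delta}{4\ln2}>0. \tag{8}$$

*The protocol therefore shares a secret against general attacks and dishonest players at a rate of $P_hr^2/40$ bits per pulse, which is at least a positive constant times $\eta_t$. Equation (8) continues to hold if the ideal statistics are mixed with arbitrary quantum statistics of total weight at most $p^2$, including the admixture from Step 2.*

For $n=1$ this is a theorem on DI QKD. Table I compares the thresholds.

**Table I.** Local efficiency thresholds for ideal states.

| Protocol | Task | Attacks covered | Threshold |
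|---|---|---|---|
| Zhang *et al.* [5] | QSS | collective, honest users | 93.41% |
| Yang *et al.* [6], basic protocol with distillation | QSS | collective | 89.1% |
| Xu *et al.* [8] | QKD | collective | 68.5% |
| Sandfuchs and Renner [10] | QKD | general | 68.5% |
| This work, $M=1$ | QSS, QKD | general, dishonest players | $2/3$ |
| This work, $M=2$ | QSS, QKD | general, dishonest players | $2-\sqrt2\approx58.6\%$ |
| This work, $M=3$ | QSS, QKD | general, dishonest players | $\approx55.8\%$ |
| This work, $M\to\infty$ | QSS, QKD | general, dishonest players | $1/2$ |

Both ends of this family are optimal. The next statement applies the known attacks of Refs. [14,15] to secret sharing (Appendix III C).

**Theorem 4.** *Consider protocols that repeat a fixed state preparation, use randomly chosen local settings, and process the data by arbitrary authenticated public discussion.*

*(a) Suppose the dealer and one player each measure one photon per round with two settings. If $\eta\le2/3$, Eve and the other players can recover whatever the full set of players can recover.*

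*(b) Suppose the dealer measures any number of photons separately, in bases fixed by her setting. Suppose that, in the rounds she uses, she announces her setting and also announces the outputs of all settings but one. If $\eta\le1/2$, Eve alone can recover whatever the full set of players can recover.*

Part (a) also covers GHZ protocols, so multipartite entanglement cannot lower the two-setting threshold when players may be dishonest. The value $1/2$ is familiar from loss-tolerant codes [16]. Here a repetition encoding with no feed-forward between photon measurements suffices, and two photons already pass $2/3$. High-dimensional Bell tests can tolerate still lower efficiencies [17], but by part (b) they cannot give a key below $1/2$ from a single setting.

Our argument also gives a general criterion (Appendix III B).

**Corollary.** *Every nonlocal quantum correlation with two settings and two outputs per party that has a vanishing entry $P(ab|xy)$ yields a positive DI key rate against general attacks.*

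Nonlocality alone is not sufficient for standard DI QKD protocols [18]. Keys from arbitrarily weak nonlocality were known for specially designed correlations [19], and Hardy's paradox has been used for key distribution before [20]. The corollary needs only one zero, and that zero survives loss.

Table II evaluates Eq. (5) at a few points for the ideal state. The parameters are not optimized. The last two rows lie below the previous threshold of 68.5%.

**Table II.** Values of the closed-form rate (5), in bits per round.

| $M$ | $\eta$ | $\tau^2$ | $\Delta$ | $p$ | $r$ |
|---|---|---|---|---|---|
| 1 | 0.90 | 1 | $0.15$ | $2\times10^{-2}$ | $>9\times10^{-4}$ |
| 1 | 0.80 | 1/2 | $8/225$ | $2\times10^{-3}$ | $>2.7\times10^{-5}$ |
| 1 | 0.68 | 1/25 | $5.36\times10^{-5}$ | $10^{-6}$ | $>2.2\times10^{-11}$ |
| 2 | 2/3 | 1/3 | $1/3564$ | $10^{-5}$ | $>7\times10^{-10}$ |

We next compare the practical key generation efficiency $E_c$ with that of Ref. [5] at its own working point. This has two players, collective attacks, white-noise fidelity $F=98\%$, $\eta=97.02\%$, a repetition rate $R_{rep}=10$ MHz and $\eta_t=10^{-0.02d}$ for a distance of $d$ km. Postselection is unnecessary at such a high efficiency, so we run the standard three-setting protocol of Ref. [2] on the links of Steps 1 and 2. For $M=1$ and $T=0.02$, Appendix II D gives

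$$E_c\ge1.6\times10^3\,\eta_t\ \text{bit/s}. \tag{9}$$

Equation (9) stays above 1 bit/s up to 160 km, compared with 60.77 km for the basic protocol of Ref. [5]. At 152.69 km it gives 1.4 bit/s, where the best variant of Ref. [5] gives $10^{-4}$ bit/s. The linear scaling itself is the known benefit of single-photon interference [21]. Theorem 3 shows that it is compatible with the optimal efficiency thresholds.

These results have practical limits. Close to $\eta_M^*$, the guaranteed rate and noise tolerance are extremely small, and general attacks square the rate. Theorem 3 thus fixes where secret sharing is possible, not where it is fast. At $\eta=80\%$, the numerical collective-attack rate of Ref. [8], $7.9\times10^{-5}$, exceeds our analytic value.

The honest implementation is also idealized. As in Ref. [5], the QMs herald photons nondestructively and the clock is not slowed by waiting for the central station. We additionally need the QMs to reject multiphoton events, and the link needs a stable phase reference. Dark counts are neglected in Eq. (9), as they are in Ref. [5], and they would eventually limit the distance. None of these idealizations enters the security proof. Finally, we protect the secret from dishonest players but do not prevent them from submitting false shares at reconstruction.

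In conclusion, DI QSS and DI QKD with one photon per station and two settings are possible exactly when the local efficiency exceeds $2/3$, even against general attacks. Two photons per station lower the requirement to 58.6%, and more photons approach the limit of $1/2$ for a single key setting. It remains open whether additional settings take a single photonic qubit below $2/3$, and how far the rates near threshold can be raised.

---

# Supplementary Material

## I. Construction of the long-distance entanglement channel

**Step 1.** After the beam splitter, each user holds $\sqrt{1-T}\,|1\rangle|0\rangle+\sqrt T\,|0\rangle|1\rangle$ in the photon-number basis of the retained and transmitted modes. The central station uses a balanced beam splitter and two threshold detectors, whose efficiency we include in $\eta_t$. A single click arises in two ways.

- One photon is sent and arrives. This has probability $2T(1-T)\eta_t$ and leaves $(|10\rangle\pm|01\rangle)/\sqrt2$, with the sign fixed by the detector.
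- Both photons are sent and at least one arrives. Two arriving photons bunch and give a single click. This has probability $T^2\eta_t(2-\eta_t)$ and leaves $|00\rangle$.

**Step 2.** The retained mode is $H$ polarized. Each user combines it with a $V$-polarized coherent pulse of amplitude $\mu_j$ (compare Ref. [22]), and the QM heralds that exactly one photon is present. This implements

$$|1\rangle\mapsto e^{-\mu_j^2/2}|H\rangle,\qquad|0\rangle\mapsto\mu_je^{-\mu_j^2/2}|V\rangle.$$

Take $\mu_A=1$ and $\mu_B=\mu\in(0,1]$. The two cases above become a state proportional to $\mu|HV\rangle\pm|VH\rangle$ and the state $|VV\rangle$, with respective probabilities

$$P_1=T(1-T)\eta_t(1+\mu^2)e^{-1-\mu^2},\qquad P_2=T^2\eta_t(2-\eta_t)\mu^2e^{-1-\mu^2}.$$

Since $2\mu^2\le1+\mu^2$, we have $P_2/P_1\le T/(1-T)$. The unwanted weight $P_2/(P_1+P_2)$ is therefore at most $T$. The function $ue^{-u}$ decreases on $[1,2]$, so $P_1\ge2e^{-2}T(1-T)\eta_t$.

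Choose $\mu$ as the ratio of the smaller to the larger Schmidt coefficient of Eq. (1), which is nonzero for $t>0$. Wave plates then turn the first state into $(|HH\rangle-t|HV\rangle-t|VH\rangle)/\sqrt{1+2t^2}$.

To encode, a user mixes the photon with an ancilla photon in $(|H\rangle+|V\rangle)/\sqrt2$ on a polarization beam splitter and heralds one photon in each output [23]. This maps $|H\rangle\mapsto|HH\rangle/\sqrt2$ and $|V\rangle\mapsto|VV\rangle/\sqrt2$, so it succeeds with probability $1/2$ for every input. Using $M-1$ encoders on each side gives Eqs. (1) and (2). All loss after the last herald is counted in $\eta$.

## II. Key generation efficiency and security

### A. Entropy of one round: proof of Theorem 1

We follow the usual route of a qubit reduction and an uncertainty relation [2,24]. The new step is the treatment of postselection.

*Reduction to qubits.* By Naimark dilation, we may take the measurements to be projective without changing Eve's conditional states. Let $A_x$ and $B_y$ be the observables with values $(-1)^a$ and $(-1)^b$.

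By Jordan's lemma, each party's space splits into blocks of dimension at most two that are invariant under both observables. We extend each one-dimensional block by an unoccupied vector on which both observables take the opposite values. In a suitable basis of each block,

$$A_0=Z,\quad A_1=\cos\theta_A\,Z+\sin\theta_A\,X,\qquad B_0=Z,\quad B_1=\cos\theta_B\,Z+\sin\theta_B\,X,$$

where $X,Y,Z$ are the Pauli matrices.

Measuring the block labels first does not change the joint state of the outputs and Eve. Giving Eve the labels and a purification can only lower the left side of Eq. (4). The right side is affine in the state. It therefore suffices to prove Eq. (4) for a pure state $|\chi\rangle$ of two qubits and Eve.

*The Bell violation bounds one correlator.* Let $c=\langle\chi|Y\otimes Y|\chi\rangle$, and let $\hat S$ be the Bell operator of Eq. (3). Direct multiplication gives Landau's identity [25],

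$$\hat S^2=4-[A_0,A_1]\otimes[B_0,B_1]=4+4s\,Y\otimes Y,\qquad s=\sin\theta_A\sin\theta_B.$$

Each $A_x$ and $B_y$ anticommutes with $Y$, so $\hat S$ commutes with $Y\otimes Y$. The eigenspace $Y\otimes Y=\pm1$ has weight $(1\pm c)/2$, and on it $\hat S$ has norm $2\sqrt{1\pm s}$. The Cauchy-Schwarz inequality then gives

$$S\le(1+c)\sqrt{1+s}+(1-c)\sqrt{1-s}\le2\sqrt{1+c^2}\le2+c^2. \tag{S1}$$

*Postselection rescales this correlator.* Let $G=\sqrt p\,|0\rangle\langle0|+|1\rangle\langle1|$ in the eigenbasis of $Z$, where $|0\rangle$ corresponds to output 0. On the event that both users keep, the unnormalized state of the outputs and Eve is the one obtained by measuring $Z$ on each qubit of $|\chi'\rangle=(G\otimes G)|\chi\rangle$. The probability of this event is

$$N=\langle\chi'|\chi'\rangle=p^2P(00|00)+p\,[P(01|00)+P(10|00)]+q\le p+q. \tag{S2}$$

We have $GYG=\sqrt p\,Y$, which is the identity behind the scaling of concurrence under local filters [26]. Thus the normalized state $|\chi'\rangle/\sqrt N$ has $\langle Y\otimes Y\rangle=pc/N$.

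*Uncertainty relation.* For this normalized state, Ref. [27] gives $H(Z_A|E)+H(Y_A|B)\ge1$. Measuring $Y$ on Bob's qubit and applying Fano's inequality gives $H(Y_A|B)\le h\big(\tfrac12-\tfrac{pc}{2N}\big)$. Pinsker's inequality gives $1-h(\tfrac12-\tfrac u2)\ge u^2/(2\ln2)$.

The raw bit is constant unless both users keep. Combining these facts with Eq. (S2),

$$2\ln2\;H(K|\phi_A\phi_BE)\ \ge\ N\Big(\frac{pc}{N}\Big)^2\ \ge\ \frac{p^2c^2}{p+q}\ =\ pc^2-q\,\frac{pc^2}{p+q}\ \ge\ pc^2-q.$$

By Eq. (S1), $c^2\ge S-2$, which proves Eq. (4). ∎

The proof applies to all eight CHSH expressions. They differ by signs of the observables, which at most changes the sign of $s$.

### B. Secure key rate of one link

A sampled round is a key round with probability $\kappa=(1-\gamma)^3$. For collective attacks with $\ell=1$, Theorem 1 and the Devetak-Winter bound [28] give the rate $\kappa r$, which tends to $r$ as $\gamma\to0$.

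For general attacks we use the following result, in which $H_\alpha^\uparrow$ is the optimized sandwiched Rényi conditional entropy.

**Sampling theorem** (Ref. [10], Theorem 2.1). *Let $k\ell$ channels $R\to RUC$ act in sequence on an arbitrary state $\rho_{RE}$, with output alphabets $\mathcal U$ and $\mathcal C$. Let $\alpha>1$. Suppose that each channel gives $H_\alpha^\uparrow(U|CE')\ge h_\alpha$ for every input state $\omega_{RE'}$. From block $i$ of $\ell$ rounds, keep only the outputs of a uniformly and independently chosen round $W_i$. Then the kept outputs satisfy*

$$H_\alpha^\uparrow(U^k|C^kW^kE)\ge kh_\alpha-\frac{2k}{\ell}\log|\mathcal C|-k(\alpha-1)L,$$

*where $L$ depends only on $|\mathcal U|$, $|\mathcal C|$ and $\ell$. No Markov condition is required.*

We also use four standard facts, valid for $\alpha>1$ sufficiently close to 1. The first three are in Appendix B of Ref. [29] and the last is in Chapter 5 of Ref. [30].

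1. $H_\alpha^\uparrow(U|E)\ge H(U|E)-(\alpha-1)\log^2(1+2|\mathcal U|)$.
2. Conditioning on an event $\Omega$ lowers $H_\alpha^\uparrow$ by at most $\frac{\alpha}{\alpha-1}\log(1/\Pr\Omega)$.
3. $H_{\min}^\varepsilon\ge H_\alpha^\uparrow-\log(2/\varepsilon^2)/(\alpha-1)$.
4. For classical $C$, $\;2^{\frac{1-\alpha}{\alpha}H_\alpha^\uparrow(U|CE)}=\sum_c\Pr(c)\,2^{\frac{1-\alpha}{\alpha}H_\alpha^\uparrow(U|E)_{C=c}}$.

*The channels.* Eve learns nothing about the settings or outputs before Step 4, and each herald precedes the corresponding settings. Her operations during the measurement phase, including those of the sources and QMs, can therefore be performed first. All systems that she delivers are placed in the device memories $R=R_AR_B$.

Each round then applies local instruments to $R_A$ and $R_B$. We may draw the marks and flags within every round, because the devices never see them. The public record $C$ of a round is $(\phi_A,\phi_B)$ for a key round and $(x,y,a,b)$ for a test round. Hence $|\mathcal C|=20$ and $2\log|\mathcal C|<9$.

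*The test.* Let $\pi_{xy}>0$ be the probability of a test round with settings $(x,y)$. Let $\sigma_{00}=-1$, and $\sigma_{xy}=1$ otherwise. Set $J(C)=0$ in key rounds, and in test rounds set

$$J(C)=\frac{p\,\sigma_{xy}(-1)^{a+b}-\mathbf 1[x=y=0,\ a=b=1]}{\pi_{xy}}.$$

Then $\mathbb E J=pS-q$. Define $f(C)=\kappa\,[J(C)-2p]/(2\ln2)$. By Theorem 1, every round and every input state $\omega_{RE'}$ satisfy

$$H(K|CE')\ge\mathbb E f(C). \tag{S3}$$

Let $f_0$ be the honest value of $\mathbb Ef$, and fix $\delta>0$. In Step 4 the users abort unless $\sum_{i=1}^kf(C_i)\ge k(f_0-\delta)$. By Hoeffding's inequality, honest devices pass with probability tending to one.

*Including the test in the entropy bound.* We adapt the auxiliary-register method of Ref. [29]. Choose a constant $\Lambda$ so large that $d(c)=\lceil2^{\Lambda-f(c)}\rceil$ satisfies

$$\Lambda-f(c)\le\log d(c)\le\Lambda-f(c)+\delta\qquad\text{for all }c\in\mathcal C.$$

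Add to each round a fictitious register $D$ that, given $C$, is uniform on $\{1,\dots,d(C)\}$ and independent of everything else. By Eq. (S3),

$$H(KD|CE')=H(K|CE')+\mathbb E\log d(C)\ge\Lambda$$

for every input state. Apply Fact 1 and the sampling theorem with $U=KD$ and $\alpha=1+1/\sqrt k$. For large $k$,

$$H_\alpha^\uparrow(K^kD^k|C^kW^kE)\ge k(\Lambda-9/\ell)-O(\sqrt k). \tag{S4}$$

Fix $\varepsilon>0$, and let $\Omega$ be the event that the link passes both the test and the verification in Step 5. We include the independent public seeds for error correction and verification in $E$. If $\Pr\Omega<\varepsilon$, the link is trivially $\varepsilon$-secret. Otherwise, by Fact 2, Eq. (S4) also holds conditioned on $\Omega$, with a larger $O(\sqrt k)$ term.

Conditioned on $\Omega$ and on $C^k$, the register $D^k$ is still uniform and independent of the rest. Its entropy is

$$\sum_i\log d(C_i)\le k(\Lambda-f_0+2\delta).$$

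By Fact 4, removing $D^k$ costs at most this amount. Fact 3 then gives

$$H_{\min}^\varepsilon(K^k|C^kW^kE)_{\Omega}\ge k(f_0-2\delta-9/\ell)-O(\sqrt k). \tag{S5}$$

*Key length.* With honest devices the rounds are independent. By Slepian-Wolf coding, a syndrome of

$$k\Big[\kappa(w_c+w_e)\,h\Big(\frac{w_e}{w_c+w_e}\Big)+\delta\Big]$$

bits lets Bob recover $K^k$ with probability tending to one. A two-universal tag of $\lceil\log(1/\varepsilon)\rceil$ bits makes the link $\varepsilon$-correct for arbitrary devices.

Subtract these messages from Eq. (S5) and apply the leftover hash lemma [30]. This yields a $3\varepsilon$-secret key of length

$$k(\kappa r-3\delta-9/\ell)-O(\sqrt k)$$

from $k\ell$ rounds. For $\ell=\lceil18/r\rceil$, and since $r\le1$,

$$\frac{r-9/\ell}{\ell}\ge\frac{r/2}{18/r+1}\ge\frac{r^2}{38}.$$

Taking $\gamma$ and $\delta$ small enough gives the rate $r^2/40$.

### C. Dishonest players

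Fix an unauthorized coalition and an honest player $j$. Until Step 6, all other links act on systems outside the two devices of link $j$, and they use none of its private data. We may therefore count them, together with the coalition, as part of Eve in Appendix II B.

Link $j$ is $\varepsilon$-correct and $3\varepsilon$-secret. Replacing it by an ideal link, which either aborts or delivers a uniform secret key, changes the global state by at most $4\varepsilon$ in trace distance. Replacing all honest links in turn costs at most $4n\varepsilon$.

With ideal links, the published ciphertexts of the honest players are independent of their shares. The adversary thus learns at most the coalition's shares, which are independent of the secret. If all players are honest and no link aborts, they receive the correct shares except with probability $n\varepsilon$.

Threshold schemes have shares as long as the secret [7], so with parallel links the sharing rate equals the link rate. Rates in the main text refer to such schemes. This completes the proof of Theorem 2. ∎

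### D. Key generation efficiency at high local efficiency

Take $M=1$, $\mu=1$ and $T=0.02$, and omit the final rotation in Appendix I. After a phase correction, the link state is a Bell state with a $|VV\rangle$ admixture of weight at most 0.02. We add white noise of weight $1-F=0.02$.

The users run the protocol of Ref. [2] with all measurements in the $X$-$Y$ plane, and they replace a missing click by a random bit. In this plane $|VV\rangle$ gives uniform, uncorrelated outputs. Every ideal correlator is therefore multiplied by a factor

$$\mathcal V\ge0.98\times0.98\times0.9702^2>0.904.$$

The CHSH value is $2\sqrt2\,\mathcal V$ and the error rate is $(1-\mathcal V)/2$. The collective-attack rate of Ref. [2] is then

$$1-h\Big(\frac{1+\sqrt{2\mathcal V^2-1}}{2}\Big)-h\Big(\frac{1-\mathcal V}{2}\Big)\ge0.525-0.278=0.247.$$

Equation (2) gives $P_h\ge5.3\times10^{-3}\,\eta_t$. We allow a factor $1/4$ for basis sifting and a factor $1/2$ for sharing Alice's clock between two links. Their product equals the sifting factor $1/8$ of the basic protocol in Ref. [5]. Hence

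$$E_c\ge\tfrac18\times10^7\times5.3\times10^{-3}\times0.247\,\eta_t>1.6\times10^3\,\eta_t\ \text{bit/s}.$$

## III. Performance requirement for local devices

### A. Bell violation under photon loss

Expanding the correlators in Eq. (3) and using no-signaling gives

$$S=2+4\,[P(11|11)-P(10|10)-P(01|01)-P(11|00)]. \tag{S6}$$

For the state (1), $P(11|00)=0$. The other entries for settings $(0,0)$, which are used in Table II, are fixed by

$$P(01|00)=P(10|00)=\big[1-(1-\eta)^M\big]\frac{t^2}{1+2t^2}.$$

The overlaps of $|v\rangle^{\otimes M}$ with $|\bar0\rangle$ and $|\bar1\rangle$ are $t/\sqrt\Gamma$ and $1/\sqrt\Gamma$. Projecting Alice's photons therefore gives

$$\langle v|^{\otimes M}_A|\psi\rangle=\frac{t\,(|\bar0\rangle-t|\bar1\rangle)-t|\bar0\rangle}{\sqrt{\Gamma(1+2t^2)}}=-\frac{t^2}{\sqrt{\Gamma(1+2t^2)}}\,|\bar1\rangle_B.$$

So in setting 1 Alice outputs 1 with probability $m=\eta^Mt^4/[\Gamma(1+2t^2)]$, and Bob is then left in $|\bar1\rangle$. In setting 1 he outputs 1 with probability $\eta^M/\Gamma$. In setting 0 he outputs 0 only if all $M$ of his photons are lost. Using the symmetry between the users,

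$$P(11|11)=\frac{m\,\eta^M}{\Gamma},\qquad P(10|10)=P(01|01)=m(1-\eta)^M.$$

Substitution into Eq. (S6) gives Eq. (6). It is positive exactly when $2^{1/M}(1-\eta)(1+\tau^2)<\eta$. Some $\tau>0$ satisfies this if and only if $\eta>\eta_M^*$.

### B. Positivity of the rate: proof of Theorem 3 and the corollary

Consider any quantum statistics with $q=0$ and $S=2+\Delta>2$. Choose $p$ with $p[3+2\ln(1/p)]\le\Delta/4$. Such a $p$ exists because the left side tends to zero with $p$. Since $\Delta<1$, the condition forces $p<1/6$.

Mix these statistics with arbitrary quantum statistics of weight at most $p^2$. Quantum CHSH values lie in an interval of length $4\sqrt2<6$, so the mixture satisfies

$$S\ge2+\Delta-6p^2,\qquad q\le p^2,\qquad w_c\le p,\qquad w_e\le2p^2.$$

In nats, the error-correction term of Eq. (5) equals

$$w_e\ln(1+w_c/w_e)+w_c\ln(1+w_e/w_c),$$

which increases in both arguments. It is therefore at most

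$$2p^2\ln\Big(1+\frac1{2p}\Big)+p\ln(1+2p)\le2p^2\,[\ln(1/p)+1].$$

Using $3p<1/2$, we obtain

$$r\ln2\ \ge\ \frac{p\Delta}{2}-3p^3-\frac{p^2}{2}-2p^2[\ln(1/p)+1]\ \ge\ \frac{p\Delta}{2}-p^2[3+2\ln(1/p)]\ \ge\ \frac{p\Delta}{4}.$$

This is Eq. (8). Together with Appendices I and III A and Theorem 2, it proves Theorem 3. ∎

For the corollary, relabel the settings and outputs so that the vanishing entry is $P(11|00)$. A nonlocal correlation in this scenario violates one of the eight CHSH inequalities [31]. Theorem 1 holds for that expression, and so does Appendix II B with the corresponding signs $\sigma_{xy}$. The estimate above then gives $r>0$. ∎

### C. Optimality: proof of Theorem 4

*Part (a).* Call the player in the statement Bob. In each round, the adversary prepares the honest state and performs the other players' honest measurements at once. Let $P_0(ab|xy)$ be the resulting conditional distribution for Alice and Bob without loss. She then programs their devices with the local model of Ref. [14].

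- With probability $4/9$, she draws $x'$ uniformly and $a'$ from $P_0(a|x')$. For each $y$ she draws $b_y$ from $P_0(b|a',x',y)$. Alice's device outputs $a'$ if $x=x'$ and does not click otherwise. Bob's device outputs $b_y$.
- With probability $4/9$, she does the same with the roles exchanged.
- With probability $1/9$, neither device clicks.

Both devices click with probability $4/9$, each clicks alone with probability $2/9$, and the outputs have the correct distributions. This reproduces the honest statistics at $\eta=2/3$. Smaller efficiencies follow by suppressing further clicks according to coins that the adversary knows.

Bob's data are now a function of the adversary's record and his own private randomness. Each of his public messages depends only on these and on earlier messages. Given the record and the transcript, his view is therefore independent of all other users' data.

The adversary samples a substitute for Bob's view from its conditional distribution and runs the reconstruction. She succeeds with the same probability as the full set of honest players.

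*Part (b).* Call the setting with unannounced outputs the key setting. Eve applies the attack of Ref. [15] independently to each of Alice's photons.

- With probability $\eta$, she measures the photon in the key basis. The device reports her result for the key setting and no click for any other setting.
- With probability $\eta$, she forwards the photon. The device reports no click for the key setting and measures honestly for any other setting.
- With probability $1-2\eta\ge0$, the device never reports a click.

For every setting this realizes the honest lossy measurement, and Eve knows all key-setting outputs. After the announcements she knows all device data that Alice uses.

Given Eve's record and the transcript, Alice's secret is therefore independent of the players' joint view. Eve samples that view and reconstructs with the honest success probability. ∎
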